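\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\bbR{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cW{\mathcal W}
\newcommand\fw{\mathfrak w}
\newcommand\fE{\mathfrak E}
\newcommand\tw{\tilde w}
\newcommand\hx{\hat x}
\newcommand\hy{\hat y}
\newcommand\bx{\boldsymbol x}
\newcommand\by{\boldsymbol y}
\newcommand\pa{\partial}
\newcommand\Id{\operatorname{Id}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Integral Equations for Two Open Wave-Guides:\\
A Short Proof of the Kernel Estimates\\ and the Fredholm Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein reduced scattering by two open wave-guides, joined along a
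perpendicular line, to a system of integral equations on that line. He found
complete asymptotic expansions for its kernels, and used them to show that the
system is Fredholm of index zero on weighted spaces of continuous functions. We
give a short, self-contained proof of both results. We write the kernels as
integrals over the ray $k+i[0,\infty)$ in the plane of the transverse wave
number, which meets neither the poles due to guided modes nor the threshold.
The expansions then follow from Watson's lemma, in all regions at once. The
Fredholm property follows, without any expansions, from the integral of a
single exponential. The argument applies to all real, bounded, compactly
supported profiles, and needs no hypothesis at the threshold.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the scalar, time harmonic model for a junction of two open
wave-guides in the plane. With points written as $\bx=(x_1,x)$ and
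$\by=(y_1,y),$ the field is a solution of
\begin{equation}
  (\Delta+k^2+q_l(x))u=0\ \text{ for }x_1<0,\qquad
  (\Delta+k^2+q_r(x))u=0\ \text{ for }x_1>0,
\end{equation}
where $k>0.$ We fix an interval $I=[-d,d],$ and call a real, bounded, measurable
function that vanishes outside of $I$ a \emph{profile}. The functions $q_l$ and
$q_r$ are arbitrary profiles.

\subsection{The junction problem and its integral equations}
Let $g_k=\frac i4H_0^{(1)}(k|\bx-\by|).$ For a profile $q$ and $\delta>0,$ set
$k_\delta=\sqrt{k^2+i\delta},$ and let $w_\delta(\cdot;\by)\in H^2(\bbR^2)$ solve
\begin{equation}\label{eq:wdelta}
  (\Delta_{\bx}+k_\delta^2+q(x))w_\delta=-q(x)g_{k_\delta}.
\end{equation}
We show below that $w=\lim_{\delta\to0^+}w_\delta$ exists. The outgoing
fundamental solution of $-(\Delta+k^2+q)$ is $\fE=g_k+w,$ and its \emph{boundary
kernels} are
\begin{equation}
  W_j(x,y)=(-i\pa_{x_1})^jw(\bx;\by)\big|_{x_1=y_1=0},\qquad j=0,1,2.
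\end{equation}
As $w$ depends on $x_1,y_1$ only through $x_1-y_1,$ the kernel $W_2$ is also the
restriction of $\pa_{x_1}\pa_{y_1}w.$

In~\cite{Ep1} the scattered field in each half plane is represented by layer
potentials on $\{x_1=0\},$ built from the fundamental solution for that side.
Prescribing the jumps $(g,h)$ of the field and of its normal derivative gives the
following equations for the densities:
\begin{equation}\label{eq:system}
  \begin{pmatrix}\Id&D\\C&\Id\end{pmatrix}
  \begin{pmatrix}\sigma\\\tau\end{pmatrix}=
  \begin{pmatrix}g\\h\end{pmatrix}.
\end{equation}
Here $D$ has kernel $W_0^r-W_0^l$ and $C$ has kernel $W_2^l-W_2^r;$ the
superscript names the profile. Let $\cC_\alpha$ be the Banach space of continuous
functions on $\bbR$ for which $|f|_\alpha=\sup(1+|x|)^\alpha|f(x)|$ is finite.
The main result of~\cite{Ep1}, its Corollary~3, is that~\eqref{eq:system} is
Fredholm of index zero on $\cC_\alpha\oplus\cC_{\alpha+\frac12}$ for
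$0<\alpha<\frac12.$ It rests on Theorem~1 of that paper, which describes the
asymptotics and singularities of the boundary kernels. We prove both: they are
Theorems~\ref{thm:fredholm} and~\ref{thm:kernel} below, respectively. No result
of~\cite{Ep1} is assumed.

\subsection{Earlier proofs and the present one}
The proof in~\cite{Ep1} is written for rectangular profiles, under the hypothesis
that $0$ is not a threshold, that is, $v''+qv=0$ has no non-zero bounded
solution. It inverts the Fourier transform in $x_1$ along a contour that is
indented around the guided mode poles and the branch points. Three ranges of
frequencies are estimated separately, for each position of $(x,y)$ relative to
the channel, and the expansions come from stationary phase. The operators $C$ and
$D$ are then cut into pieces, and the leading terms of their expansions are
composed using integration by parts. In~\cite{EGHQR} the kernel estimates are
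extended to piecewise smooth profiles and to complex arguments. The same
operators appear in~\cite{GE,QE}, and an analogue for gratings in~\cite{AGH}. For
a different treatment of the junction, using generalized Fourier transforms,
see~\cite{BGH}.

We move the contour before letting $\delta\to0^+.$ This gives one formula for $w,$
valid for all $\bx$ and $\by$ (Proposition~\ref{prop:ray}). It exhibits $W_0$ and
$W_2$ as superpositions, over $s>0,$ of kernels whose dependence on either
variable, outside of $I,$ is exactly $e^{(ik-s)|\cdot|}.$ Such kernels can be
composed in closed form, and the superposition is a Laplace transform. The only
information needed about the profile is contained in Lemma~\ref{lem:green}.

The new contour is a path of steepest descent, and the use of such paths for
Sommerfeld integrals is classical. See~\cite{CWH} for a Laplace-type formula for
the impedance half plane, and~\cite{BPA} for the far field of a slab. From
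\cite{Ep1} we take the block factorization~\eqref{eq:block}, and the insight that
oscillation makes $DC$ compact. Our contribution is to carry out the whole proof
on this one ray, and to compose the operators under the integral sign.

Sections~\ref{sec:green} and~\ref{sec:ray} derive the formula.
Section~\ref{sec:kernel} proves the kernel estimates and
Section~\ref{sec:fredholm} the Fredholm property; these two sections are
independent of each other. Throughout, $B_d=I\times I,$ the point of $I$ nearest
to $x$ is denoted by $\hx,$ and
\begin{equation}
  \rho(x)=|x-\hx|,\qquad \lambda=\rho(x)+\rho(y).
\end{equation}
Roots are principal values, and $M$ denotes constants that do not depend on
$x,$ $y$ or the spectral parameter.

\section{The Transverse Green's Function}\label{sec:green}
Let $u_\pm(\kappa;x)$ be the solutions of $u''+(\kappa^2+q)u=0$ that equal
$e^{\pm i\kappa x}$ where $\pm x\geq d.$ They solve initial value problems that
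depend holomorphically on $\kappa,$ so they are entire functions of $\kappa,$ as
is their Wronskian $\cW=u_+u_-'-u_+'u_-.$ Define
\begin{equation}
  G(\kappa;x,y)=\frac{u_+(\kappa;\max\{x,y\})\,u_-(\kappa;\min\{x,y\})}{\cW(\kappa)},
  \qquad G_0(\kappa;x,y)=\frac{ie^{i\kappa|x-y|}}{2\kappa}.
\end{equation}
These are fundamental solutions of $-(\pa_x^2+\kappa^2+q)$ and
$-(\pa_x^2+\kappa^2),$ symmetric in $x$ and $y.$ We set $\tw=G-G_0,$ and work in
the quadrant
$$Q=\{\kappa:\:\Re\kappa>0,\ \Im\kappa\geq0\}.$$

\begin{lemma}\label{lem:green}
The Wronskian does not vanish in $Q,$ so $\tw$ is holomorphic near $Q,$ with
values in $\cC^0(B_d).$ For $\kappa\in Q$ and $x,y\in\bbR,$
\begin{equation}\label{eq:factor}
  \tw(\kappa;x,y)=e^{i\kappa\lambda}\,\tw(\kappa;\hx,\hy).
\end{equation}
Write $s=\Im\kappa$ and $s_0=1+2\|q\|_\infty^{1/2}.$ Uniformly for $\kappa\in Q$
with $s\geq s_0,$ and uniformly on compact subsets of $Q,$
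\begin{equation}\label{eq:bound}
  |\tw(\kappa;x,y)|\leq M(1+s)^{-3}e^{-s\lambda}e^{-s|\hx-\hy|/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $\cW(\kappa)=0,$ then $u=u_+$ satisfies $u'(\pm d)=\pm i\kappa u(\pm d).$
Multiply its equation by $\bar u,$ integrate over $I,$ and take imaginary parts:
$$\Re\kappa\,\big(|u(d)|^2+|u(-d)|^2\big)+\Im(\kappa^2)\int_I|u|^2dx=0.$$
This is impossible for $\kappa\in Q,$ because $u(d)=e^{i\kappa d}\neq0.$

Next we have the resolvent identity
\begin{equation}\label{eq:resolvent}
  \tw(\kappa;x,y)=\int_IG_0(\kappa;x,z)q(z)G(\kappa;z,y)\,dz.
\end{equation}
Indeed, both sides solve $-(\pa_x^2+\kappa^2)f=qG,$ and are multiples of
$e^{\pm i\kappa x}$ for $\pm x$ large. For $z\in I$ we have
$|x-z|=\rho(x)+|\hx-z|,$ so~\eqref{eq:resolvent} gives
$\tw(\kappa;x,y)=e^{i\kappa\rho(x)}\tw(\kappa;\hx,y).$ By symmetry we
get~\eqref{eq:factor}.

It remains to prove~\eqref{eq:bound} for $x,y\in I.$ By the triangle inequality,
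\begin{equation}\label{eq:conv}
  \int_Ie^{-s|x-z|}e^{-s|z-y|/2}dz\leq\min\{2d,4/s\}\,e^{-s|x-y|/2}.
\end{equation}
Let $A=\max_{B_d}e^{s|x-y|/2}|G(\kappa;x,y)|.$ If $s\geq s_0,$ then
\eqref{eq:resolvent}, \eqref{eq:conv} and $|G_0|\leq e^{-s|x-y|}/(2s)$ give
$$A\leq\frac1{2s}+\frac{2\|q\|_\infty}{s^2}A\leq\frac1{2s}+\frac A2,$$
so $A\leq1/s.$ On compact subsets of $Q,$ $A$ is bounded by continuity. In both
cases
\begin{equation}\label{eq:Gbound}
  |G(\kappa;x,y)|\leq M(1+s)^{-1}e^{-s|x-y|/2}\quad\text{on }B_d.
\end{equation}
Inserting this in~\eqref{eq:resolvent}, and using~\eqref{eq:conv} once more,
proves~\eqref{eq:bound}.
\end{proof}

\section{A Formula for the Fundamental Solution}\label{sec:ray}
\begin{proposition}\label{prop:ray}
As $\delta\to0^+,$ the functions $w_\delta$ converge locally uniformly to
\begin{equation}\label{eq:ray}
  w(\bx;\by)=\int_0^\infty\cos\big(\xi(x_1-y_1)\big)\,\tw(\kappa;x,y)\,
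  \frac{\kappa\,ds}{\pi i\,\xi},
\end{equation}
where $\kappa=k+is$ and $\xi=\sqrt{s(s-2ik)}.$ The function $\Im\xi$ is bounded.
\end{proposition}

\begin{proof}
For real $\xi$ let $\kappa=\sqrt{k_\delta^2-\xi^2},$ an interior point of $Q.$ By
Sommerfeld's formula, the Fourier transform of $g_{k_\delta}$ in $x_1$ is
$e^{-i\xi y_1}G_0(\kappa;x,y).$ The unique $L^2$-solution of
$(\pa_x^2+\kappa^2+q)f=-qG_0$ is $\tw,$ and it is even in $\xi.$ Hence, with
$X=x_1-y_1,$ equation~\eqref{eq:wdelta} gives
\begin{equation}\label{eq:sommerfeld}
  w_\delta=\frac1\pi\int_0^\infty\cos(\xi X)\,\tw\,d\xi
  =-\frac1\pi\int_{\gamma}\cos(\xi X)\,\tw\,\frac{\kappa\,d\kappa}{\xi},
  \qquad \xi=\sqrt{k_\delta^2-\kappa^2}.
\end{equation}
Here $\gamma$ is the arc of the hyperbola $\Im\kappa^2=\delta$ that runs from
$k_\delta$ to $i\infty.$ It lies in the half-strip
$$S=\{\kappa:\:0<\Re\kappa\leq\Re k_\delta,\ \Im\kappa\geq\Im k_\delta\}\subset Q.$$

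On $S\setminus\{k_\delta\}$ we have $\Re(k_\delta^2-\kappa^2)>0,$ so the last
integrand in~\eqref{eq:sommerfeld} is holomorphic there. Near $k_\delta$ it is
$O(|\kappa-k_\delta|^{-1/2}).$ At infinity in $S$ we have
$\xi=-i\kappa+O(|\kappa|^{-1}),$ so $\Im\xi$ is bounded and, by~\eqref{eq:bound},
the integrand is $O(|\kappa|^{-3}).$ Cauchy's theorem therefore lets us replace
$\gamma$ with the right edge of $S,$ on which $\kappa=k_\delta+is$ and
$\xi^2=s(s-2ik_\delta).$

On this edge $\Im\xi$ is bounded, and the integrand is at most
$Ms^{-1/2}(1+s)^{-5/2},$ uniformly for $0\leq\delta\leq1$ and bounded $X.$ The
proposition follows by dominated convergence.
\end{proof}

From now on $\kappa=k+is.$ By~\eqref{eq:bound} we can differentiate~\eqref{eq:ray}
once in $x_1,$ and twice if $(x,y)$ is not on the diagonal of $B_d.$ Thus
$W_1=0,$ and for $j=0,2,$ with $p=\frac{j+1}2,$
\begin{equation}\label{eq:Wj}
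  W_j(x,y)=\int_0^\infty m_j(s)\,\tw(\kappa;x,y)\,ds,\qquad
  m_j(s)=s^{p-1}\,\frac{(k+is)(s-2ik)^{p-1}}{\pi i}.
\end{equation}
The function $s^{1-p}m_j(s)$ is smooth on $[0,\infty),$ and
\begin{equation}\label{eq:mj}
  |m_j(s)|\leq Ms^{p-1}(1+s)^p.
\end{equation}

\section{Asymptotics of the Boundary Kernels}\label{sec:kernel}
The estimates in~\cite{Ep1} are stated for the part of $w$ that remains when the
guided modes are removed. Let $v_n$ be the real, normalized $L^2$-solutions of
$v_n''+qv_n=\theta_n^2v_n,$ with $\theta_n>0,$ and let
$\xi_n=(k^2+\theta_n^2)^{1/2}.$ There are finitely many of these, because
$\theta_n^2\leq\|q\|_\infty$ and $\cW(i\theta_n)=0.$ The guided part of $w,$ for
$x_1\geq y_1,$ is\footnote{This is $i$ times the sum of the residues of
$e^{i\xi(x_1-y_1)}\tw$ at the $\xi_n,$ as in~\cite{Ep1}. The closed form printed
there omits the factors $i/(2\xi_n).$ Their values play no role in the proof.}
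$$w^g=\sum_n\frac{i}{2\xi_n}v_n(x)v_n(y)e^{i\xi_n(x_1-y_1)},$$
and the kernels in question are
\begin{equation}\label{eq:fw}
  \fw^{[j]}(x,y)=(-i\pa_{x_1})^j(w-w^g)\big|_{x_1=y_1=0}
  =W_j(x,y)-\frac i2\sum_n\xi_n^{j-1}v_n(x)v_n(y).
\end{equation}

The lines $|x|=d$ and $|y|=d$ cut the complement of $B_d$ into four quadrants and
four half-strips. In these eight regions we set
$$R=\begin{cases}
|x|+|y|&\text{if }|x|>d,\ |y|>d,\\
|y|&\text{if }|x|\leq d<|y|,\\
|x|&\text{if }|y|\leq d<|x|.
\end{cases}$$

\begin{theorem}\label{thm:kernel}
Let $q$ be a profile, $j\in\{0,1,2\},$ and $p=\frac{j+1}2.$
\begin{enumerate}
\item In each of the eight regions $\fw^{[j]}$ is a function of $R$ and
$(\hx,\hy),$ which is infinitely differentiable in $R.$ There are continuous
coefficients $c_{j\nu}$ such that
\begin{equation}\label{eq:expansion}
  \fw^{[j]}(x,y)\sim\frac{e^{ikR}}{R^{p}}\sum_{\nu=0}^\infty
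  \frac{c_{j\nu}(\hx,\hy)}{R^\nu}\quad\text{as }R\to\infty.
\end{equation}
The expansion can be differentiated in $R,$ with uniform remainders: for integers
$N,m\geq0$ and $\epsilon>0$ there is an $M$ such that, where $\lambda\geq\epsilon,$
\begin{equation}\label{eq:remainder}
  \Big|\pa_R^m\Big[e^{-ikR}\fw^{[j]}-\sum_{\nu<N}c_{j\nu}R^{-p-\nu}\Big]\Big|
  \leq MR^{-p-N-m}.
\end{equation}
In particular, in a quadrant the kernel depends only on $|x|+|y|$ and the
coefficients are constants. In a half-strip the coefficients are functions of the
bounded variable.

\item Where $\pm x>d,$ the function $(\pa_x\mp ik)\fw^{[j]}$ has the expansion
obtained by applying $\pa_x\mp ik$ to~\eqref{eq:expansion}, and is
$O(R^{-\frac{j+3}2})$ as $R\to\infty.$ The same holds with $y$ in place of $x.$

\item $i\fw^{[1]}+\pa_{x_1}w^g\big|_{x_1=y_1=0}=0.$

\item Suppose that $q=q_0\chi_I,$ where $q_0=k_2^2-k^2$ and $k_2>0.$ Outside of
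$B_d$ the kernels are $\cC^1,$ and they are $\cC^\infty$ in each of the eight
regions, up to the dividing lines. In the interior of $B_d$ there are smooth
functions $\psi_j,\varphi_j$ such that
\begin{equation}\label{eq:diagonal}
  \fw^{[j]}(x,y)=\psi_j(x-y)\,|x-y|^{2-j}\log|x-y|+\varphi_j(x,y),
\end{equation}
with $\psi_0(0)=q_0/(8\pi),$ $\psi_1=0$ and $\psi_2(0)=-q_0/(4\pi).$ Moreover
$\fw^{[0]}\in\cC^1(\bbR^2)$ and, uniformly up to the boundary of $B_d,$
\begin{equation}\label{eq:log}
  |\nabla^2\fw^{[0]}|+|\fw^{[2]}|\leq M\big(1+\big|\log|x-y|\big|\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{Ep1} the kernels are said to be smooth outside of $B_d.$ This has to be
read region by region, as in part~4. For example,
$\fw^{[1]}=-\frac i2\sum_nv_n(x)v_n(y),$ and $v_n''$ jumps at $\pm d.$ The same
formula shows that $\fw^{[1]}$ has no logarithmic term, and that $c_{1\nu}=0.$
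\end{remark}

\begin{proof}
Part 3 is the identity $W_1=0.$ The products
$v_n(x)v_n(y)=e^{-\theta_n\lambda}v_n(\hx)v_n(\hy)$ satisfy all of the other
assertions, with zero coefficients and no logarithm. By~\eqref{eq:fw} it is
therefore enough to consider $W_0$ and $W_2.$

\smallskip\noindent\emph{Parts 1 and 2.} This is Watson's lemma (see~\cite{Olver}),
whose short proof we include. In each region $R=\lambda+d',$ where $d'$ is $d$ or
$2d.$ By~\eqref{eq:factor} and~\eqref{eq:Wj},
$$e^{-ikR}W_j=\int_0^\infty e^{-sR}s^{p-1}a(s)\,ds,\qquad
a(s)=s^{1-p}m_j(s)\,e^{-i\kappa d'}\,\tw(\kappa;\hx,\hy).$$
By Lemma~\ref{lem:green} and~\eqref{eq:mj}, $a$ is smooth on $[0,\infty),$ with
values in $\cC^0(B_d),$ and $|a(s)|\leq Me^{sd'}.$ Its Taylor coefficients $a_\nu$
at $0$ therefore satisfy
$$\Big|a(s)-\sum_{\nu<N}a_\nu s^\nu\Big|\leq Ms^Ne^{sd'}\quad\text{for all }s\geq0.$$
With $c_{j\nu}=\Gamma(p+\nu)a_\nu,$ the left side of~\eqref{eq:remainder}, for
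$W_j,$ is at most
$$M\int_0^\infty s^{p+N+m-1}e^{-s\lambda}ds=M\,\Gamma(p+N+m)\,\lambda^{-p-N-m}.$$
Since $R\leq(1+2d/\epsilon)\lambda,$ this proves part 1. Where $\pm x>d$ we have
$\pa_x\mp ik=\pm e^{ikR}\pa_Re^{-ikR},$ so part 2 is the case $m=1.$

\smallskip\noindent\emph{Part 4.} Differentiating~\eqref{eq:resolvent}, and using
symmetry, we see that $\tw\in\cC^1(\bbR^2).$ We claim that, on $B_d,$
\begin{equation}\label{eq:derivs}
  |\pa_x^a\pa_y^b\tw|\leq M(1+s)^{a+b-3}e^{-s|x-y|/2}\quad\text{for }a+b\leq2.
\end{equation}
For first derivatives this follows from~\eqref{eq:resolvent}--\eqref{eq:Gbound},
as $|\pa_xG_0|=\frac12e^{-s|x-z|}.$ Hence $|\pa_yG|\leq Me^{-s|x-y|/2},$ and
\eqref{eq:resolvent} then bounds $\pa_x\pa_y\tw$ in the same way. For the two
remaining derivatives we use $\pa_x^2\tw=-\kappa^2\tw-qG$ and symmetry.

By~\eqref{eq:factor} and~\eqref{eq:derivs}, $|\nabla\tw|\leq M(1+s)^{-2}e^{-s\lambda}$
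on $\bbR^2.$ So~\eqref{eq:Wj} shows that $W_0\in\cC^1(\bbR^2),$ and that $W_2$ is
$\cC^1$ outside of $B_d.$ It also shows that, on $B_d,$
$$|\nabla^2W_0|+|W_2|\leq M\int_0^\infty\frac{e^{-s|x-y|/2}\,ds}{\sqrt{s(1+s)}},$$
which gives~\eqref{eq:log}. Smoothness in the quadrants is contained in part 1. In
a half-strip $|x|\leq d<\pm y$ we have $\tw=e^{i\kappa\rho(y)}(G-G_0)(\kappa;x,\pm d).$
On $I$ these two functions of $x$ solve $f''=-(\kappa^2+q_0)f$ and
$f''=-\kappa^2f,$ so each of their derivatives grows at most polynomially in $s.$
The factor $e^{-s\rho(y)}$ then allows us to differentiate~\eqref{eq:Wj} any number
of times. The other half-strips follow by symmetry.

Finally, $\fE$ is symmetric in $\bx$ and $\by,$ by~\eqref{eq:ray}. Where
$|x|,|y|<d,$ both $\fE$ and $g_{k_2}$ are thus fundamental solutions of
$-(\Delta+k_2^2)$ in each variable. Their difference is annihilated by the elliptic
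operator $\Delta_{\bx}+\Delta_{\by}+2k_2^2,$ so $w-(g_{k_2}-g_k)$ is smooth there.
Let $\zeta=|\bx-\by|^2.$ The series for $H_0^{(1)}$ shows that
$g_k+\frac1{4\pi}J_0(k\sqrt\zeta)\log\zeta$ is an entire function of $\zeta.$ Up to a
smooth function, $w$ therefore equals $\phi(\zeta)\log\zeta,$ where
$$\phi(\zeta)=\frac{J_0(k\sqrt\zeta)-J_0(k_2\sqrt\zeta)}{4\pi}
=\frac{q_0}{16\pi}\zeta+O(\zeta^2)$$
is entire. On functions of $\zeta$ we have $\pa_{x_1}^2=2\pa_\zeta$ along $x_1=y_1.$
This gives~\eqref{eq:diagonal}, with $\psi_0(t)=2\phi(t^2)/t^2$ and
$\psi_2(t)=-4\phi'(t^2).$
\end{proof}

\section{The Fredholm Property}\label{sec:fredholm}
We return to the pair of profiles, and set
$$t_s(x,y)=\tw^r(k+is;x,y)-\tw^l(k+is;x,y).$$
This kernel satisfies~\eqref{eq:factor} and~\eqref{eq:bound}. By~\eqref{eq:Wj} the
kernels of $D$ and $C$ are $\int_0^\infty m_0t_s\,ds$ and
$-\int_0^\infty m_2t_s\,ds.$ We use one elementary estimate: if $0<\mu<n,$ then
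\begin{equation}\label{eq:laplace}
  \int_0^\infty s^{\mu-1}(1+s)^{-n}e^{-s\rho(x)}ds\leq M(1+|x|)^{-\mu}.
\end{equation}
It holds because the integral is bounded both by its finite value at $\rho=0$ and
by $\Gamma(\mu)\rho(x)^{-\mu}.$

\begin{proposition}\label{prop:bounded}
For $0<\alpha<\frac12$ the operators $D:\cC_{\alpha+\frac12}\to\cC_\alpha$ and
$C:\cC_\alpha\to\cC_{\alpha+\frac12}$ are bounded.
\end{proposition}

\begin{proof}
Let $0<\beta<1.$ Integrating~\eqref{eq:bound} separately over $I$ and its
complement gives
\begin{align*}
  \int_\bbR\frac{|t_s(x,y)|\,dy}{(1+|y|)^{\beta}}
  &\leq\frac{Me^{-s\rho(x)}}{(1+s)^3}
  \Big[\min\{2d,4/s\}+2\int_0^\infty e^{-sz}z^{-\beta}dz\Big]\\
  &\leq Ms^{\beta-1}(1+s)^{-3}e^{-s\rho(x)}.
\end{align*}
By~\eqref{eq:mj} and~\eqref{eq:laplace}, provided that $0<\beta+p-1<3-p,$
\begin{equation}\label{eq:absolute}
  \int_0^\infty\!\!\int_\bbR\frac{|m_j(s)\,t_s(x,y)|}{(1+|y|)^{\beta}}\,dy\,ds
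  \leq M(1+|x|)^{-(\beta+p-1)}.
\end{equation}
Take $(p,\beta)=(\frac12,\alpha+\frac12)$ for $D,$ and $(p,\beta)=(\frac32,\alpha)$
for $C.$ The functions $D\tau$ and $C\sigma$ are continuous by dominated
convergence.
\end{proof}

\begin{proposition}\label{prop:compose}
For $0<\alpha<\frac12$ the operator $DC$ on $\cC_\alpha$ has a continuous kernel
$K,$ which satisfies
\begin{equation}\label{eq:K}
  |K(x,y)|\leq M(1+|x|)^{-\frac12}(1+|y|)^{-\frac32}.
\end{equation}
\end{proposition}

\begin{proof}
By two applications of~\eqref{eq:absolute}, the fourfold integral that defines
$DC\sigma(x)$ converges absolutely. By Fubini's theorem $DC$ has the kernel
$$K(x,y)=-\int_0^\infty\!\!\int_0^\infty m_0(s)m_2(s')
\Big[\int_\bbR t_s(x,z)t_{s'}(z,y)\,dz\Big]ds\,ds'.$$
Let $\kappa'=k+is'.$ By~\eqref{eq:factor}, on each of the half lines $\pm z>d$ the
inner integrand is a multiple of $e^{i(\kappa+\kappa')\rho(z)}.$ The bracket
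therefore equals $e^{i\kappa\rho(x)}e^{i\kappa'\rho(y)}\Phi,$ where
\begin{equation}\label{eq:Phi}
  \Phi=\int_It_s(\hx,z)t_{s'}(z,\hy)\,dz
  +\frac{i}{2k+i(s+s')}\sum_\pm t_s(\hx,\pm d)\,t_{s'}(\pm d,\hy).
\end{equation}
Both $\int_Ie^{-s'|z-\hy|/2}dz$ and $|2k+i(s+s')|^{-1}$ are at most $M/(1+s').$
So~\eqref{eq:bound} gives $|\Phi|\leq M(1+s)^{-3}(1+s')^{-4},$ and
by~\eqref{eq:mj}
$$|K(x,y)|\leq M\int_0^\infty\frac{s^{-\frac12}e^{-s\rho(x)}}{(1+s)^{\frac52}}\,ds
\int_0^\infty\frac{(s')^{\frac12}e^{-s'\rho(y)}}{(1+s')^{\frac52}}\,ds'.$$
Now~\eqref{eq:K} follows from~\eqref{eq:laplace}, and $K$ is continuous by
dominated convergence.
\end{proof}

\begin{theorem}\label{thm:fredholm}
Let $k>0,$ let $q_l$ and $q_r$ be profiles, and let $0<\alpha<\frac12.$ Then $DC$ is
compact on $\cC_\alpha,$ and the operator in~\eqref{eq:system} is Fredholm of index
zero on $\cC_\alpha\oplus\cC_{\alpha+\frac12}.$
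\end{theorem}

\begin{proof}
Let $0\leq\chi_L\leq1$ be continuous, compactly supported, and equal to $1$ on
$[-L,L].$ By the Arzel\`a--Ascoli theorem the kernel $\chi_L(x)K(x,y)\chi_L(y)$
defines a compact operator on $\cC_\alpha.$ By~\eqref{eq:K} it differs from $DC,$ in
norm, by at most $M(L^{\alpha-\frac12}+L^{-\alpha-\frac12}).$ Letting $L\to\infty$
shows that $DC$ is compact, so $\Id-DC$ is Fredholm of index zero. Finally,
\begin{equation}\label{eq:block}
  \begin{pmatrix}\Id&D\\C&\Id\end{pmatrix}=
  \begin{pmatrix}\Id&D\\0&\Id\end{pmatrix}
  \begin{pmatrix}\Id-DC&0\\0&\Id\end{pmatrix}
  \begin{pmatrix}\Id&0\\C&\Id\end{pmatrix},
\end{equation}
and the outer factors are isomorphisms of $\cC_\alpha\oplus\cC_{\alpha+\frac12},$ by
Proposition~\ref{prop:bounded}.
\end{proof}

\section{Concluding Remarks}
The guided modes and the threshold correspond to points on the imaginary
$\kappa$-axis, which is at distance $k$ from our ray. This is why they do not enter
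the proof of Theorem~\ref{thm:fredholm}. The term $2k$ in the denominator
of~\eqref{eq:Phi} keeps $\Phi$ bounded as $s,s'\to0,$ and so accounts for the
compactness of $DC.$

Two questions that~\cite{Ep1} defers to its sequels are also outside the scope of
this paper. One is the far field of the solution, which is found in~\cite{Ep2}.
Formula~\eqref{eq:ray} is not suited to it, as the cosine grows exponentially with
$|x_1-y_1|.$ The other is the triviality of the null-space of~\eqref{eq:system},
which is proved in~\cite{EM} for the profiles considered there.

\end{document}
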